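\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fv{\mathfrak{v}}
\def\so{\mathfrak{so}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\title{Bounded Isometries and the Range of the\\ Homogeneity Conjecture}
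\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bounded isometries of every contractible proper metric
space on which a Lie group acts transitively by isometries, and in particular
of every simply connected solvmanifold. J. A. Wolf did this for exponential
solvable groups and deduced his Homogeneity Conjecture for them. We show that
the conjecture is false for general solvmanifolds. It fails for every nonflat
left--invariant Riemannian metric on the universal cover of the motion group of
the plane, hence in dimension $3$, the lowest possible. We then find all simply
connected Lie groups on which, for every left--invariant metric, the bounded
isometries have constant displacement. These groups and $SU(2)$ are exactly the
ones on which the conjecture holds for all left--invariant reversible Finsler
metrics. Every group outside the first class carries a Riemannian
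counterexample after multiplication by a nilpotent group.
\end{abstract}

\section{Introduction}\label{sec1}

The {\em displacement function} of an isometry $\gamma$ of a metric space
$(M,d)$ is $\delta_\gamma(x)=d(x,\gamma x)$. One calls $\gamma$ {\em bounded}
if $\delta_\gamma$ is bounded, and {\em Clifford--Wolf} (CW) if $\delta_\gamma$
is constant. Deck transformations over a homogeneous Riemannian manifold are
always CW \cite{W1960}. J. A. Wolf proposed the converse, now known as the
Homogeneity Conjecture.

\begin{quote}
{\bf Conjecture.} Suppose that a discrete group $\Gamma$ of isometries acts
freely on a connected, simply connected, homogeneous Riemannian manifold $M$.
Then $\Gamma\backslash M$ is homogeneous exactly when all elements of $\Gamma$
are CW.
\end{quote}

\noindent
The statement also makes sense for Finsler metrics. It is known for Riemannian
and Finsler symmetric spaces (\cite{W1962}, \cite{DW2013}), in nonpositive
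curvature \cite{W1964}, for spaces that admit an invariant metric of positive
curvature \cite{W2021}, and when a semisimple group without compact factors is
transitive \cite{DMW1986}. Our starting point is Wolf's paper \cite{W2017}. Its
main theorem says that if an exponential solvable Lie group $S$ of isometries is
transitive on $(M,d)$, then every bounded isometry is central in $S$. The
Conjecture follows for those spaces. The survey \cite{W2023} combines the
exponential and semisimple cases, and lists group manifolds and Finsler
manifolds among its open problems.
\smallskip

The Conjecture is not true in general. M. Xu and S. Deng \cite{XD2025} found a
counterexample on $Sp(2)$, and Z. Yan and H. Zhang \cite{YZ2026} found normal
homogeneous ones, the smallest of dimension $5$. In these examples $M$ is
compact and $\Gamma$ is finite. They leave open whether ``exponential'' can be
removed from Wolf's result on quotients.
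\smallskip

Here we answer that question and find the exact hypothesis that replaces
``exponential solvable''. The answer is negative. On $\R^3$ the metric
\begin{equation}\label{example}
ds^2=dt^2+(\cos t\,dx+\sin t\,dy)^2+2(\cos t\,dy-\sin t\,dx)^2
\end{equation}
is homogeneous under a solvable group, every power of
$(t,x,y)\mapsto(t+2\pi,x+1,y)$ is CW, and the quotient is not homogeneous. The
cause is a {\em rotation plane}, a $2$--dimensional ideal of the Lie algebra on
which the group acts by nontrivial rotations. Rotation planes and compact simple
quotients turn out to be the only obstructions.
\smallskip

In Section \ref{sec2} we describe the bounded isometries of all contractible
homogeneous spaces (Theorem \ref{contractible}). For a transitive solvable group
$S$ they form the direct product of the centralizer of $S$ and the vector group
spanned by the rotation planes. Theorem \ref{transitive} treats simply connected
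spaces that need not be contractible. In Section \ref{sec3} we deduce the
Conjecture when the two obstructions are absent.
\smallskip

In Section \ref{sec4} we construct counterexamples: first \eqref{example}, and
then Riemannian and Finsler families that start from either obstruction in an
arbitrary Lie group.
\smallskip

Section \ref{sec5} contains the resulting classification, Theorem \ref{main}.
For a simply connected Lie group $L$, the absence of both obstructions is
equivalent to the assertion that bounded isometries of left--invariant metrics
are always CW. It is also equivalent to the Riemannian Conjecture on all the
groups $L\times N$ with $N$ nilpotent and, unless $L=SU(2)$, to the Finsler
Conjecture on $L$ itself. We list all Riemannian counterexamples of dimension
$3$, and we show that the factor $N$ cannot be omitted, even for solvable $L$.
We do not determine all the groups that carry a Riemannian counterexample
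without such a factor.
\bigskip

\centerline{\Large\bf Historical Note}
\bigskip

Elements with relatively compact conjugacy class in a connected Lie group were
analyzed by J. Tits \cite{T1964}. The first two steps in the proof of
Proposition \ref{group} recover the form of his theorem that we need. M. Xu and
Yu. G. Nikonorov \cite{XN2019} described the bounded Killing fields that come
from a given transitive group, and the $2$--dimensional modules of imaginary
weight appear in their answer. What Section \ref{sec2} adds is control of the
bounded elements of the {\em full} isometry group, which depends on the metric,
in terms of a transitive subgroup. The behavior of $\delta_\gamma$ along a
minimizing geodesic from $x$ to $\gamma x$, used in Sections \ref{sec4} and
\ref{sec5}, goes back to V. Ozols \cite{O1969}; the way we use it in Theorem
\ref{three} is familiar from closed geodesics on tori of revolution. The idea of
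turning the rotational part of an inner derivation into an isometry, used in
Theorem \ref{finsler}, underlies the modifications of C. Gordon and E. Wilson
\cite{GW1988}.

\section{Bounded Isometries and Rotation Planes}\label{sec2}

The Lie algebra of a Lie group is written with the matching German letter, and a
superscript $0$ indicates the identity component. Metric spaces are assumed to be
{\em proper}, meaning that closed balls are compact. Some such condition is
needed, since every isometry of $\min(d,1)$ is bounded. Metrics on manifolds
induce the manifold topology. Finsler metrics are smooth, strongly convex and
reversible.

\begin{definition}
A {\em rotation plane} of a real Lie algebra $\fl$ is a $2$--dimensional abelian
ideal $\fp$ that can be identified with $\C$ in such a way that
\[
[\xi,v]=i\lambda(\xi)v\qquad(\xi\in\fl,\ v\in\fp)
\]
for some nonzero linear form $\lambda:\fl\to\R$. We call $\fl$ {\em rotation
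free} if it has no rotation plane and no compact simple quotient.
\end{definition}

We often use the fact that a linear group with bounded orbits preserves an inner
product. For a connected Lie group $L$ let $\fl_b$ be the ideal of vectors with
bounded $\Ad(L)$--orbit, and put
\[
\fv(\fl)=[\fl,\fl_b].
\]

\begin{lemma}\label{planes}
If $\fl$ has no compact simple quotient, then $\fv(\fl)$ is the sum of the
rotation planes of $\fl$.
\end{lemma}

\begin{proof}
The image of $\fl$ in $\so(\fl_b)$ is a compact Lie algebra with no simple
quotient, so it is abelian. Thus $\fl_b$ is the direct sum of the center of
$\fl$ and some invariant planes with nonzero weights $i\lambda$. Those planes lie
in $[\fl,\fl]$, which acts trivially on $\fl_b$, so they are abelian. Conversely
every rotation plane $\fp$ satisfies $\fp=[\fl,\fp]\subset[\fl,\fl_b]$.
\end{proof}

For a Lie group $G$ let $B(G)$ be the normal subgroup of all elements whose
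conjugacy class is relatively compact. We write $Z_G(\cdot)$ for centralizers.

\begin{proposition}\label{group}
Let $G=LK$ be a Lie group, where $L$ is a connected Lie subgroup and $K$ is a
compact subgroup. Suppose that $G$ has no nontrivial compact normal subgroup.
Then $B(G)$ is abelian, $\exp\fv(\fl)$ is a closed vector subgroup, and
\[
B(G)=Z_G(L)\times\exp\fv(\fl).
\]
\end{proposition}

\begin{proof}
Note that $G$ has finitely many components and that $\fg=\fl+\fk$.
\smallskip

{\em Step 1.} Let $\fu$ be the ideal of vectors in $\fg$ with bounded
$\Ad(G)$--orbit, and give it a $G$--invariant inner product. Then $[\fu,\fu]$ is
compact semisimple and generates a compact normal subgroup, so $\fu$ is abelian.
The maximal torus of the closure of $U=\exp\fu$ is normal in $G$, hence trivial.
Therefore $\exp$ is an isomorphism of $\fu$ onto a closed vector group
$U\subset B(G)$. The center of $\fg$ lies in $\fu$.

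Let $\gamma\in B(G)$, $\xi\in\fg$ and $\eta=\Ad(\gamma)\xi-\xi$. Then
\begin{equation}\label{shear}
\eta\in\fu\ \text{ and }\ [\xi,\eta]=0\quad\text{imply}\quad\eta=0,
\end{equation}
because $\exp(t\eta)=\gamma\exp(t\xi)\gamma^{-1}\exp(-t\xi)$ stays in a compact
set. Taking $\xi\in\fu$, we see that $B(G)$ centralizes $U$.
\smallskip

{\em Step 2.} Let $W$ be the span of $\Ad(B(G))$ in ${\rm End}(\fg)$. The group
$G$ acts on $W$ by conjugation, with bounded orbits. Let $\fa$ be the kernel of
the resulting equivariant map $\fg\to\so(W)$. Then $G$ has bounded orbits on
$\fg/\fa$. If $\xi\in\fa$ and $\gamma\in B(G)$, then $\ad\xi$ commutes with
$\Ad(\gamma)$. So $\Ad(\gamma)\xi-\xi$ is central in $\fg$, and it vanishes by
\eqref{shear}. Thus all the operators $\Ad(\gamma)-1$ factor through $\fg/\fa$,
and the identity
\[
\Ad(g)\bigl(\Ad(\gamma)-1\bigr)\xi=\bigl(\Ad(g\gamma g^{-1})-1\bigr)\Ad(g)\xi
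\]
shows that $(\Ad(\gamma)-1)\fg\subset\fu$.

It follows that conjugation by $G^0$ preserves the coset $U\gamma$. It acts on
that Euclidean space by isometries and has a bounded orbit, so it has a fixed
point. Hence $B(G)=U\cdot Z_G(G^0)$. The center of $Z_G(G^0)$ has finite index in
it, so by Schur's theorem the commutator subgroup of $Z_G(G^0)$ is finite. Being
normal in $G$, it is trivial. Thus $B(G)$ is abelian.
\smallskip

{\em Step 3.} Since $G=KL$ we have $\fu\cap\fl=\fl_b$. Let $\fu'$ be the
orthogonal complement of $\fl_b$ in $\fu$. We claim that $[\fl,\fu']=0$. Consider
the subalgebra $\fm=\fl\ltimes\fu'$ and the homomorphism
\[
\pi:\fm\to\so(\fu')\ltimes\fu',\qquad \pi(\xi+u)=(\ad\xi|_{\fu'},u),
\]
into the Killing fields of the Euclidean space $\fu'$. As
$\fm=\fl+(\fk\cap\fm)$, the fields in $\pi(\fk\cap\fm)$ span the tangent space at
$0$, so they generate a transitive group of isometries. Its Lie algebra is
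compact. The semisimple part gives a compact normal subgroup, which fixes one
point and therefore every point. So the group is abelian and transitive. Its
elements then have constant displacement, and hence are translations.

Consequently each $u\in\fu'$ satisfies $(0,u)=\pi(\nu)$ for some
$\nu\in\fk\cap\fm$. On $\pi(\fm)$ the operator $\ad\pi(\nu)$ is semisimple
because $\nu\in\fk$, and nilpotent because $\pi(\nu)$ is a translation. So it is
zero, and $[\fl,u]=0$ as claimed.

Now $[\fl,\fu]=\fv(\fl)$, so $\fu$ is the direct sum of $\fv(\fl)$ and the space
of $L$--fixed vectors. With Step 2 this gives $B(G)\subset Z_G(L)\exp\fv(\fl)$
and $Z_G(L)\cap\exp\fv(\fl)=\{1\}$. Finally $Z_G(L)\subset B(G)$ because $G=KL$.
\end{proof}

For the rest of this section and the next, $(M,d)$ is a metric space on which a
connected Lie group $L$ acts continuously, effectively and transitively by
isometries, and $G$ is the group of all isometries. By \cite{vDvW1928} and
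\cite[\S6.3]{MZ1955}, $G$ is a Lie group that acts properly. So the isotropy
group $K$ at a point $x_0$ is compact, and $G=LK$. Since
$\delta_\gamma(gx_0)=d(x_0,g^{-1}\gamma gx_0)$, the group of bounded isometries
is exactly $B(G)$.

We use the standard theory of maximal compact subgroups in Lie groups with
finitely many components \cite[Chapter XV]{H1965}: every compact subgroup lies in
a maximal one $K'$, any two of those are conjugate, and $G/K'$ is diffeomorphic
to a Euclidean space.

\begin{theorem}\label{contractible}
If $M$ is contractible, then the bounded isometries of $(M,d)$ form the abelian
group $Z_G(L)\times\exp\fv(\fl)$.
\end{theorem}

\begin{proof}
Let $K'\supset K$ be maximal compact. Then $M=G/K$ is homotopy equivalent to the
closed manifold $K'/K$, which must be a point. So every compact normal subgroup
of $G$ lies in $K$, and therefore acts trivially. Proposition \ref{group}
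applies.
\end{proof}

\begin{corollary}\label{solvable}
Suppose that $M$ is simply connected and $L=S$ is solvable. Then the bounded
isometries form the group $Z_G(S)\times\exp\fv$, where $\fv$ is the sum of the
rotation planes of $\fs$. They all commute with $S$ if and only if $\fs$ has no
rotation plane.
\end{corollary}

\begin{proof}
$M$ is the quotient of a simply connected solvable group by a closed connected
subgroup. Both groups are contractible, so $M$ is. Now use Theorem
\ref{contractible} and Lemma \ref{planes}.
\end{proof}

This contains the main theorem of \cite{W2017}. If $S$ is exponential then it is
simply transitive \cite{W2017}, and no $\ad\xi$ has a nonzero purely imaginary
eigenvalue. So $\fv=0$. An element of $Z_G(S)$ is the right translation by some
$s=\exp\xi$ for which $\Ad(s)$ lies in a compact group. The eigenvalues of
$\ad\xi$ are then imaginary, hence zero. Thus $\Ad(s)=1$, and $s$ is central.
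\smallskip

When $M$ is not contractible we look for a transitive group, possibly different
from $L$, that commutes with the bounded isometries.

\begin{theorem}\label{transitive}
Suppose that $M$ is simply connected, that $L$ is closed in $G$ and has no
central circle subgroup, and that $\fl$ is rotation free. Then the centralizer of
$B(G)$ is transitive on $M$. In particular every bounded isometry is CW.
\end{theorem}

\begin{proof}
Let $C$ be the largest compact normal subgroup of $G$, that is, the intersection
of the maximal compact subgroups. Write $\fc=\fc'\oplus\ft$ with $\fc'$
semisimple and $\ft$ abelian. A normal torus of a connected Lie group is central,
so $\ft$ is central in $\fg$. The compact normal subgroup $(L\cap C)^0$ of $L$
has no semisimple part, because a semisimple ideal of $\fl$ is also a quotient.
So it is a central torus, hence trivial. Thus $\fl\cap\fc=0$.

Apply Proposition \ref{group} to $G/C$. Since $\fv(\fl)=0$, we find that $B(G)$
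preserves $\fm=\fl+\fc$ and acts trivially on $\fm/\fc$. Let $G_1=L(G_1\cap K)$
be the normalizer of $\fm$ in $G$. We have $\fm=\fc'\oplus\fm_1$, where $\fm_1$
is the centralizer of $\fc'$ in $\fm$. As $[\fm,\fm]\subset\fl+\fc'$, the algebra
$\ft$ injects into $\fm_1/[\fm_1,\fm_1]=\fm/[\fm,\fm]$. On that space $L$ acts
trivially, so $G_1$ acts through a compact group. Choose a $G_1$--invariant
complement to $\ft$ there, and let $\fa$ be its inverse image in $\fm_1$. Then
$\fm=\fa\oplus\fc$ is a direct sum of $G_1$--invariant ideals. Hence $B(G)$ acts
trivially on $\fa\cong\fm/\fc$. The projection of $\fl$ to $\fc$ is compact and
has no simple quotient, so it is abelian. Thus $[\fl,\fl]\subset\fa$.

Let $Z=Z_G(B(G))^0$. This is a closed normal subgroup of $G$ whose Lie algebra
contains $\fa$. The fibration $M\to M'=G/ZK$ has connected fibers, so $M'$ is
simply connected. Since $L\subset ZC$, the group $C$ is transitive on $M'$, so
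$M'$ is compact. Since $L$ acts transitively on $M'$ through an abelian quotient,
$M'$ is a torus. So $M'$ is a point, and $Z$ is transitive. The last assertion
follows because $\delta_\gamma$ is invariant under the centralizer of $\gamma$.
\end{proof}

The conditions on $M$ and $L$ in Theorem \ref{transitive}, other than rotation
freeness, hold automatically for a left--invariant metric on a simply connected
Lie group $L$. Indeed a simply transitive group is closed, and the radical of $L$
has no nontrivial compact subgroup.

\section{Homogeneous Quotients}\label{sec3}

Let $M$ be simply connected, let $\Gamma\subset G$ be a discrete subgroup that
acts freely, and give $\Gamma\backslash M$ the quotient metric. We recall the
criterion of \cite{W1960}.

\begin{lemma}\label{criterion}
If $Z_G(\Gamma)$ is transitive on $M$, then $\Gamma\backslash M$ is homogeneous
and the elements of $\Gamma$ are CW. If $d$ is a length metric and
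$\Gamma\backslash M$ is homogeneous, then $Z_G(\Gamma)^0$ is transitive on $M$.
\end{lemma}

\begin{proof}
The group $Z_G(\Gamma)$ acts on the quotient and preserves each $\delta_\gamma$.
For a length metric, isometries of the quotient lift to isometries of $M$ that
normalize $\Gamma$. If the normalizer is transitive then so is its identity
component, and that component centralizes the discrete group $\Gamma$.
\end{proof}

Combining this with Theorems \ref{contractible} and \ref{transitive}, we obtain

\begin{theorem}\label{quotients}
Let $M$ be simply connected and $\fl$ rotation free. Suppose either that $M$ is
contractible {\rm (}as it is when $L$ is solvable{\rm )}, or that $L$ is closed
in $G$ and has no central circle subgroup. Then these are equivalent.
\smallskip

{\rm 1.} Every element of $\Gamma$ is bounded.

{\rm 2.} Every element of $\Gamma$ is CW.

{\rm 3.} The centralizer of $\Gamma$ is transitive on $M$.
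\smallskip

\noindent
They imply that $\Gamma\backslash M$ is homogeneous, and for length metrics they
are equivalent to it. In particular the Conjecture holds for all $L$--invariant
Riemannian and Finsler metrics on $M$.
\end{theorem}

\section{Inhomogeneous Quotients}\label{sec4}

The smallest simply connected group with a rotation plane is
$\widetilde E(2)=\R\ltimes\C$, with product
$(t,w)(t',w')=(t+t',w+e^{it}w')$. The metric \eqref{example}, with $w=x+iy$, is
left--invariant and not flat.

\begin{theorem}\label{three}
Give $M=\widetilde E(2)$ any nonflat left--invariant Riemannian metric. Let
$\Gamma$ be generated by the left translation $\gamma=(2\pi,v)$, where $v\ne0$.
Then every element of $\Gamma$ is CW, but $\Gamma\backslash M$ is not
homogeneous. For every $n\geqq3$ the Conjecture fails on a solvmanifold
diffeomorphic to $\R^n$.
\end{theorem}

\begin{proof}
We have $\gamma^k(t,w)=(t+2\pi k,w+kv)$, so $\Gamma$ is discrete and acts freely.
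Fix $g=\gamma^k$ with $k\ne0$. It commutes with the subgroup $2\pi\Z\times\C$, so
$\delta_g(t,w)=f(t)$ for a $2\pi$--periodic function $f$. If $x'$ lies on a
minimizing geodesic from $x$ to $gx$, then
\[
\delta_g(x')\leqq d(x',gx)+d(gx,gx')=d(x',gx)+d(x,x')=\delta_g(x).
\]
Along that geodesic $t$ takes every value modulo $2\pi$. Hence $f(t')\leqq f(t)$
for all $t$ and $t'$, and $g$ is CW.

By \cite[\S4]{M1976} the Lie algebra has an orthonormal basis with
$[e_2,e_3]=\lambda_1e_1$, $[e_3,e_1]=\lambda_2e_2$, $[e_1,e_2]=0$ and
$\lambda_1,\lambda_2>0$, and the principal Ricci curvatures are
\[
\tfrac12(\lambda_1^2-\lambda_2^2),\qquad
\tfrac12(\lambda_2^2-\lambda_1^2),\qquad
-\tfrac12(\lambda_1-\lambda_2)^2 .
\]
The metric is not flat, so $\lambda_1\ne\lambda_2$, and these three numbers are
distinct and nonzero. Thus the isotropy group is finite and
$G^0=\widetilde E(2)$. Conjugation by $(t,w)$ sends $\gamma$ to
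$(2\pi,e^{it}v)$, so $Z_G(\Gamma)^0=\C$ is not transitive. By Lemma
\ref{criterion} the quotient is not homogeneous.

Isometries of $M\times\R^{n-3}$ preserve the kernel of the Ricci tensor, and with
it the product structure. So the same $\Gamma$ is a counterexample there.
\end{proof}

From now on $L$ is a connected, simply connected Lie group. Suppose for a moment
that $\fl$ has a compact simple quotient $\fq$. By Levi's theorem
$L=L_1\rtimes Q$, with $Q$ compact and simple. We identify $L$ with $L_1\times Q$
by $(x,q)\mapsto xq$. Left translation by $x'q'$ becomes
\begin{equation}\label{model}
(x,q)\mapsto(x'\cdot q'xq'^{-1},\ q'q).
\end{equation}
We always give $L_1$ a left--invariant Riemannian metric that is invariant under
conjugation by $Q$. By \eqref{model}, its product with any left--invariant
Riemannian metric on $Q$ is left--invariant on $L$.
\smallskip

Let $H_m=\C^m\times\R$ be the Heisenberg group, with coordinates $(\zeta,z)$ and
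left--invariant forms $d\zeta$ and
$\theta=dz-\frac12\im(\overline\zeta\cdot d\zeta)$. There are many minimizing
geodesics from the identity to a distant central element. We will use them to
reach a whole conjugacy class of $L$ at no extra cost in length.

\begin{theorem}\label{stable}
If $\fl$ is not rotation free, then for some $m$ the Conjecture fails for a
left--invariant Riemannian metric on $L\times H_m\times\R$. If $\fl$ has a
rotation plane one can take $m=2$.
\end{theorem}

\begin{proof}
Give $N=H_m\times\R$ the metric $|d\zeta|^2+\theta^2+du^2$. Consider the central
element $c=(0,h,\eps)$, where $h>2\pi$ and $\eps>0$, and let $n\geqq1$. A curve
from $1$ to $c^n$ projects to a loop in $\C^m$ with some symplectic area $A$. By
the isoperimetric inequality its squared length is at least
\[
4\pi A+(nh-A)^2+n^2\eps^2\ \geqq\ 4\pi nh-4\pi^2+n^2\eps^2 .
\]
Equality holds for all the curves $\sigma:[0,2\pi]\to N$ given by
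\begin{equation}\label{circles}
\zeta(s)=(e^{is}-1)\zeta_0,\quad \theta(\dot\sigma)=1,\quad
\dot u=n\eps/2\pi,\qquad\text{where }\ \pi|\zeta_0|^2=nh-2\pi .
\end{equation}
So these are minimizing geodesics from $1$ to $c^n$. Write $\zeta'$ for the first
$m-1$ coordinates of $\zeta$. If $h$ is large then, for every $n\geqq1$, the
vector $\zeta_0'$ can be chosen freely in a prescribed bounded set.

Take an inner product on $\fl$, a real linear map $\phi:\C^{m-1}\to\fl$, and
vectors $\xi,v\in\fl$, all to be specified. Give $L\times N$ the left--invariant
metric
\[
ds^2=|d\zeta|^2+\theta^2+du^2+\|x^{-1}dx-\phi(d\zeta')-\xi\,du\|^2 ,
\]
and let $\gamma$ be left translation by $(\exp\eps v,c)$. It translates $u$, so
it generates a discrete group that acts freely. The projection to $N$ does not
increase length. Each curve \eqref{circles} has a lift $(x(s),\sigma(s))$ of the
same length, defined by
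\[
x^{-1}\dot x=\phi(\dot\zeta')+\dot u\,\xi,\qquad x(0)=1 .
\]
The displacement of $\gamma^n$ at a point over $y\in L$ is the distance from the
identity to $(y^{-1}\exp(n\eps v)y,\,c^n)$. Hence all powers of $\gamma$ are CW
provided that
\smallskip

(a) for each $n\geqq1$, every conjugate of $\exp(n\eps v)$ occurs as $x(2\pi)$.
\smallskip

\noindent
We will also arrange that
\smallskip

(b) $\|\Ad(y)v-\xi\|$ is not constant as a function of $y\in L$.
\smallskip

\noindent
Our choices will not depend on $\eps$. Let us see that (b) makes the quotient
inhomogeneous for small $\eps$. In the Lie algebra $\fg$ of the full isometry
group we have $\gamma=\exp\chi$, with $\chi=\eps(v+\partial_u)+h\partial_z$.
Since $\partial_z\in[\fn,\fn]$, Lie's theorem shows that $\ad\partial_z$ is
nilpotent on $\fg$. It commutes with $\ad(v+\partial_u)$. So for small $\eps$ all
eigenvalues of $\ad\chi$ have modulus less than $2\pi$, and
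$\ker(\Ad(\gamma)-1)=\ker\ad\chi$. Thus $Z_G(\gamma)^0$ preserves the Killing
field $\chi$. The squared length of that field over $y\in L$ is
$h^2+\eps^2+\eps^2\|\Ad(y^{-1})v-\xi\|^2$. By (b), $Z_G(\gamma)^0$ is not
transitive, and Lemma \ref{criterion} applies.
\smallskip

{\em Case 1: $\fl$ has a rotation plane $\fp$.} Take $m=2$ and any inner product.
Choose $\eta\in\fl$ with $\lambda(\eta)=1$ and $0\ne\xi\in\fp$, and put
$\phi(\zeta')=(\re\zeta')\eta$. The Bessel function
$J(\rho)=\frac1{2\pi}\int_0^{2\pi}e^{i\rho\cos s}ds$ is real valued, analytic and
not identically zero. Fix $\rho\geqq\pi$ with $J(\rho)\ne0$, and put
$v=J(\rho)\xi$. For $\zeta_0'=\rho e^{i\psi}$ the lift is
$x(s)=\exp(w(s))\exp(t(s)\eta)$, where $w(s)\in\fp$ and
\[
t(s)=\rho\cos(s+\psi)-\rho\cos\psi,\qquad \dot w=\dot u\,e^{it}\xi .
\]
Therefore $x(2\pi)=\exp(n\eps e^{-i\rho\cos\psi}v)$. As $\psi$ varies,
$e^{-i\rho\cos\psi}v$ covers the circle $\Ad(L)v$. This proves (a). That circle
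contains $\pm J(\rho)\xi$, which gives (b).
\smallskip

{\em Case 2: $L=L_1\rtimes Q$.} We carry out the construction with $Q$ in place
of $L$, and then take the Riemannian product with $L_1$, letting $\gamma$ act
trivially on that factor. By \eqref{model} the result is a left--invariant metric
on $L\times N$. The argument with $\chi$ applies to the product without change.

Take $\C^{m-1}=\fq\otimes\C$ with an $\Ad(Q)$--invariant Hermitian norm, and let
$\phi=\re$ and $\xi=0$. Choose nonzero $e_1,e_2,e_3\in\fq$ with $[e_1,e_2]=e_3$,
$[e_2,e_3]=e_1$ and $[e_3,e_1]=e_2$. Put $v=e_3$. Any inner product on $\fq$ with
$\|e_1\|\ne\|e_3\|$ satisfies (b). If $i\zeta_0'=\rho(e_1-ie_2)$, then
$x^{-1}\dot x=\rho(\cos s\,e_1+\sin s\,e_2)$, so
\[
x(s)=\exp\bigl(s(\rho e_1+e_3)\bigr)\exp(-se_3).
\]
The element $\exp(2\pi e_3)$ centralizes the $e_j$ and has square $1$. Hence
$x(2\pi)$ is conjugate to $\exp\bigl(2\pi(\sqrt{1+\rho^2}-1)e_3\bigr)$. For
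$0\leqq\rho\leqq\sqrt8$ these elements fill $\exp(\R e_3)$. Replacing $\zeta_0'$
by $\Ad(q)\zeta_0'$ conjugates $x(2\pi)$ by $q$. This proves (a).
\end{proof}

For Finsler metrics no extra factor is needed. We start with a Riemannian metric
and enlarge it in directions that the relevant geodesics never use.

\begin{lemma}\label{norm}
Let $V=V_1\oplus V_2$ be an orthogonal sum of Euclidean spaces, with $V_2\ne0$
and $\dim V\geqq2$. Let $\Sigma$ be a proper closed subset of the unit sphere,
invariant under $O(V_1)$ and $-1$. Then there is a smooth, strongly convex,
reversible, $O(V_1)$--invariant norm $F\geqq|\cdot|$ with $F=1$ on $\Sigma$, such
that the identity component of the linear isometry group of $F$ is $SO(V_1)$.
\end{lemma}

\begin{proof}
Choose unit vectors $u_j\notin\Sigma$ whose $V_2$--components form a basis of
$V_2$. Let $T$ be the union of the disjoint compact sets $\pm O(V_1)u_j$. Choose
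a smooth, even, $O(V_1)$--invariant function $0\leqq f\leqq1$ on the sphere that
equals $1$ exactly on $T$, and vanishes on $\Sigma$ and on some nonempty open
set. For small $\eps>0$ put $F(u)=(1+\eps f(u/|u|))|u|$.

A linear isometry of $F$ near the identity preserves $|\cdot|$ on an open set, so
it is orthogonal. Thus the identity component of the linear isometry group
preserves $f$, and hence each set $O(V_1)u_j$. It fixes their barycenters, which
form a basis of $V_2$.
\end{proof}

Isometries of a Finsler manifold are diffeomorphisms that preserve the norm
\cite{DH2002}. The isotropy group is compact, so it acts faithfully on the
tangent space.

\begin{theorem}\label{finsler}
If $\fl$ is not rotation free and $L\not\cong SU(2)$, then the Conjecture fails
for some left--invariant Finsler metric on $L$.
\end{theorem}

\begin{proof}
Velocities are identified with elements of the Lie algebra by left translation.
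\smallskip

{\em Case 1: $\fl$ has a rotation plane $\fp$.} Let $\lambda(\eta)=1$. Define $D$
to be multiplication by $i\im\mu$ on the generalized $\mu$--eigenspace of
$\ad\eta$ in $\fl\otimes\C$. Then $D$ is a derivation of $\fl$. The automorphisms
$e^{\tau D}$ form a relatively compact group, and they act on $\fp$ by
$e^{i\tau}$. Choose a left--invariant Riemannian metric that they preserve, with
distance $d_0$. For $v\in\fp$, the number $d_0(1,\exp v)$ depends only on $|v|$.
It tends to infinity with $|v|$, because a connected normal Lie subgroup of $L$
is closed and simply connected. The Killing field $v$ has constant length, so
$s\mapsto\exp(sv)$ is a geodesic.

We claim that there is a proper closed subset $\Sigma=-\Sigma$ of the unit sphere
such that, for all large $v\in\fp$, some minimizing geodesic from $1$ to $\exp v$
has all its unit velocities in $\Sigma$. If the geodesics $\exp(sv)$ minimize on
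every interval, take the unit circle of $\fp$. Otherwise there are a unit vector
$v_0\in\fp$ and $R>0$ such that $\exp(sv_0)$ minimizes on no interval of length
$R$. In that case let $\Sigma$ consist of the unit vectors $\xi$ for which the
geodesic with initial velocity $\xi$ or $-\xi$ minimizes on $[0,R]$. This set is
closed and omits $v_0$. It contains every unit velocity of every minimizing
geodesic of length at least $2R$. That proves the claim.

Apply Lemma \ref{norm} with $V_1=0$ and $V_2=\fl$, and extend $F$ by left
translation. Then $d_F\geqq d_0$, with $d_F(1,\exp v)=d_0(1,\exp v)$ for all
large $v\in\fp$. Fix such a $v$ and let $\gamma=\exp v$. Then
$\delta_{\gamma^n}(x)=d_0(1,\exp(n\Ad(x^{-1})v))$ does not depend on $x$. The
isotropy group of $F$ is finite, so $G^0=L$. As $\gamma$ is not central in $L$,
the quotient by $\langle\gamma\rangle$ is not homogeneous.
\smallskip

{\em Case 2: $L=L_1\rtimes Q$.} We work on the direct product group
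$L_1\times Q$, starting from the product metric with a bi--invariant metric on
$Q$. Let $a\in Q$ be noncentral and of finite order, and put
$\gamma(x,q)=(x,aq)$. For each $a^n\ne1$ choose a shortest $\xi_n\in\fq$ with
$\exp\xi_n=a^n$. Let $\Sigma$ be the union of the finitely many adjoint orbits of
the vectors $\pm\xi_n/|\xi_n|$. Since $\fl_1\ne0$ or $Q$ has rank at least $2$,
this is a proper subset of the unit sphere of $\fl_1\oplus\fq$.

Apply Lemma \ref{norm} with $V_1=\fl_1$ and $V_2=\fq$, and extend $F$ by the left
translations of $L_1\times Q$. By $O(\fl_1)$--invariance and \eqref{model}, it is
also left--invariant on $L$. As in Case 1, $\gamma^n$ has constant displacement
$|\xi_n|$ when $a^n\ne1$. The isotropy subgroup of $G^0$ is connected, since $L$
is simply connected, so it acts on the tangent space within $SO(\fl_1)$. Hence
$G^0$ preserves the form $q^{-1}dq$, and each of its elements covers a left
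translation of $Q$. Those that commute with $\gamma$ cover elements of
$Z_Q(a)\ne Q$. So $Z_G(\gamma)^0$ is not transitive.
\end{proof}

\section{Classification for Group Manifolds}\label{sec5}

We first show that $SU(2)$ really is an exception. For Riemannian metrics this is
in \cite{W2021}.

\begin{proposition}\label{su2}
The Conjecture holds for every left--invariant Finsler metric $F$ on $L=SU(2)$.
\end{proposition}

\begin{proof}
The isotropy group is a compact subgroup of $GL(3,\R)$, so it has dimension $0$,
$1$ or $3$. In the last case $(L,F)$ is a round sphere and \cite{W1962} applies.
Otherwise $F$ is not bi--invariant, and $G$ is compact of dimension at most $4$.
Then $\fl=[\fg,\fg]$, so $L$ is normal in $G$ and the isotropy group acts by
automorphisms of $L$. These are inner. Thus every isometry has the form
$\gamma(x)=axb^{-1}$, where right translation by $b$ is an isometry, and
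$\delta_\gamma(x)=d(b,x^{-1}ax)$. It suffices to show that $a$ is central when
$\gamma$ is CW, for then $\gamma$ commutes with $L$.

View $L$ as the unit quaternions and suppose $a\ne\pm1$. The conjugacy class of
$a$ is a sphere $\mathcal C=\{\exp\tau\xi:|\xi|=1\}$ with $0<\tau<\pi$, and all
its points have the same distance $r>0$ from $b$. Let $\xi$ be a maximum or
minimum point of $F$ on $\{|\xi|=1\}$. Then $dF_\xi$ vanishes on
$\xi^\perp=[\xi,\fl]$, so $\exp(s\xi)$ solves the Euler equation and is a
geodesic. By strong convexity, $\pm\xi$ are the only directions at which $dF$
vanishes on $\xi^\perp$.

The left translate of $\xi^\perp$ is the tangent plane of $\mathcal C$ at
$\exp\tau\xi$. A minimizing geodesic from $b$ to $\exp\tau\xi$ is a shortest path
from $b$ to $\mathcal C$. By the first variation formula it arrives in direction
$\pm\xi$. So it is an arc of $\exp(\R\xi)$, and it meets $\mathcal C$ only at its
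end. Apply this to a maximum point $\xi$ and a minimum point $\xi'$. They are
linearly independent, so $b=\pm1$. Then $r=\tau'F(\xi)=\tau'F(\xi')$, where
$\tau'=\tau$ if $b=1$ and $\tau'=\pi-\tau$ if $b=-1$. This makes $F$
bi--invariant, a contradiction.
\end{proof}

\begin{theorem}\label{main}
For a connected, simply connected Lie group $L$, these are equivalent.
\smallskip

{\rm 1.} $\fl$ has no rotation plane and no compact simple quotient.
\smallskip

{\rm 2.} Every bounded isometry of every left--invariant metric on $L$ is CW.
\smallskip

{\rm 3.} Every bounded isometry of every left--invariant Riemannian metric on $L$
is CW.
\smallskip

{\rm 4.} For every connected, simply connected nilpotent Lie group $N$, the
Conjecture holds for all left--invariant Riemannian metrics on $L\times N$.
\smallskip

{\rm 5.} $L\not\cong SU(2)$, and the Conjecture holds for all left--invariant
Finsler metrics on $L$.
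\end{theorem}

\begin{proof}
Assume (1). Theorem \ref{transitive} gives (2), and hence (3). Theorem
\ref{quotients} gives (5). A rotation plane $\fp$ of $\fl\oplus\fn$ satisfies
$\fp=[\fl\oplus\fn,\fp]$, so it lies in $\fl$. A simple quotient of
$\fl\oplus\fn$ kills $\fn$. Thus $\fl\oplus\fn$ is rotation free, and Theorem
\ref{quotients} gives (4).

Now suppose that (1) fails. Then (4) and (5) fail by Theorems \ref{stable} and
\ref{finsler}. If $\fp$ is a rotation plane, take $0\ne v\in\fp$ and an inner
product with $\|v\|\ne\|iv\|$. Left translation by $\exp\eps v$ is bounded. Its
displacement takes the values $\eps\|v\|+o(\eps)$ and $\eps\|iv\|+o(\eps)$, so it
is not CW for small $\eps$. If $L=L_1\rtimes Q$, take the product metric with a
bi--invariant metric on $Q$. For noncentral $a\in Q$ the map
$(x,q)\mapsto(x,aqa^{-1})$ is a nontrivial bounded isometry with a fixed point.
In either case (3) and (2) fail.
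\end{proof}

\begin{corollary}\label{dimension}
Among simply connected homogeneous Riemannian manifolds of dimension at most $3$,
the Conjecture fails precisely for $\widetilde E(2)$ with its nonflat
left--invariant metrics. The Conjecture is true in dimension $n$ if and only if
$n\leqq2$.
\end{corollary}

\begin{proof}
Such a manifold is symmetric, or is a $3$--dimensional Lie group with a
left--invariant metric \cite{S1977}. Symmetric spaces, including the flat ones,
are covered by \cite{W1962}. The only simply connected $3$--dimensional groups
whose Lie algebras are not rotation free are $SU(2)$ and $\widetilde E(2)$. Now
use Theorem \ref{quotients}, Proposition \ref{su2} and Theorem \ref{three}.
\end{proof}

One might expect that every solvable group with a rotation plane carries a
Riemannian counterexample, so that $N$ would be unnecessary in Theorem
\ref{main}(4) for solvable $L$. That is false. For $a>0$ let
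$S_a=\R\ltimes(\C\times\R)$ have the product
\[
(t,w,y)(t',w',y')=(t+t',\ w+e^{it}w',\ y+e^{at}y').
\]

\begin{proposition}\label{exception}
The Lie algebra of $S_a$ has a rotation plane, but the Conjecture holds for every
left--invariant Riemannian metric on $S_a$.
\end{proposition}

\begin{proof}
The ideal $\C$ is the only rotation plane. If right translation by $s=(t,w,y)$ is
an isometry, then $\Ad(s)$ is orthogonal. This forces $t=0$, so $\Ad(s)$ is
unipotent, hence trivial, and $s=1$. By Corollary \ref{solvable} the bounded
isometries are the translations of $w=w_1+iw_2$. Each nontrivial one is conjugate
to some $\gamma_r:w\mapsto w+r$ with $r>0$.

After an automorphism and a change of scale the metric is
\[
ds^2=dt^2+\alpha^2+b\beta^2+\theta^2,\qquad
\alpha+i\beta=e^{-it}dw,\quad \theta=e^{-at}dy-c_1\alpha-c_2\beta ,
\]
with $b\geqq1$. If $b=1$ and $c_1=c_2=0$, this is the product of a Euclidean and
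a hyperbolic plane, and the Conjecture holds. In all other cases we show that
$\gamma_r$ is not CW for large $r$. Then the only group of CW isometries is the
trivial one, and the proposition follows.

Always $\delta_{\gamma_r}\geqq r$. Equality at a point requires a curve on which
$t$ is constant, $w$ is a straight segment, $(b-1)\beta=\theta=0$, and $y$
returns to its initial value. So equality holds exactly where
\[
(b-1)\sin t=0=c_1\cos t-c_2\sin t .
\]
If $b=1$ or $c_1=0$, this happens for some but not all $t$, and we are done. So
assume $b>1$ and $c_1\ne0$. Suppose that $\gamma_r$ is CW, with displacement
$\ell$, for a sequence $r\to\infty$. Put
\[
\kappa=\sqrt{1-1/b},\qquad k=\kappa/(2+2e^{a\pi}).
\]

Along a unit speed geodesic the momenta $p,p',q$ conjugate to $w_1,w_2,y$ are
constant. When $p'=0$ the velocity has components $\theta=qe^{at}$,
$\alpha=p\cos t+c_1qe^{at}$ and $b\beta=-p\sin t+c_2qe^{at}$. Then
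$\dot t^2+U(t)=1$ and $\ddot t=-U'(t)/2$, where
\[
U(t)=(p\cos t+c_1qe^{at})^2+b^{-1}(p\sin t-c_2qe^{at})^2+q^2e^{2at}.
\]
For $(p,q)=(1,0)$ this is $1-\kappa^2\sin^2t$.
\smallskip

{\em Step 1: a bound for $\ell$.} The forms $dw_1\pm\kappa\sin t\,dt$ have norm
$1$, so
\begin{equation}\label{calibration}
ds\geqq dw_1+\kappa|\sin t\,dt| ,
\end{equation}
with equality along geodesics that have $(p,p',q)=(1,0,0)$. Among those are lines
in the levels $t=0$ and $t=\pi$, on which $\dot w=1$, and $\dot y=c_1$ and
$\dot y=-e^{a\pi}c_1$ respectively. There are also geodesics that cross between
these levels, with $\dot t=\pm\kappa\sin t$ and $\dot w_2=\kappa^2\sin t\cos t$.
A crossing between $t=\eps$ and $t=\pi-\eps$ produces no net change in $w_2$.

Join a segment of each of the two lines and two such crossings by four segments
of length $\eps$ in the $t$--direction. For large $r$ the lengths of the two line
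segments can be chosen so that $w$ changes by $r$ and $y$ by $0$. The total
length is at most $r+4\kappa+4\eps$. Hence
\begin{equation}\label{upper}
\ell\leqq r+4\kappa+o(1).
\end{equation}

{\em Step 2: the shape of a minimizing geodesic.} Take a minimizing geodesic from
a point with $t=-e^{-3kr/2}$ to its image, and extend it by $\gamma_r$ to a curve
$\sigma$. There is no corner, since cutting one would give a point of smaller
displacement. So $\sigma$ is a geodesic. Its inner product with the Killing field
$\partial_t+w_1\partial_{w_2}-w_2\partial_{w_1}+ay\,\partial_y$ is constant, and
changes by $rp'$ in one period. Thus $p'=0$.

Let $[t_-,t_+]$ be the range of $t$ on $\sigma$. Left translation by $(\pi,0,0)$
conjugates $\gamma_r$ to its inverse. So after translating, and perhaps reversing
$\sigma$, we may assume that $|t_-|\leqq\pi/2$. Then
\begin{equation}\label{meets}
[t_-,t_+]\ \text{ meets }\ -e^{-3kr/2}+\pi\Z .
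\end{equation}
Integrals below are over one period. By \eqref{calibration} and \eqref{upper} we
have $\int|\sin t\,dt|\leqq4+o(1)$, so $t_+-t_-\leqq\pi+o(1)$. Also
$\ell^2\geqq r^2+(\int|dt|)^2+(\int|\theta|)^2$, so the last two integrals are
$O(\sqrt r)$. Since $\theta=qe^{at}$ and $\ell=pr+\int\dot t^2ds$, we get $q\to0$
and $p\to1$. Now $U(t_\pm)=1$ gives $\sin t_\pm\to0$, so $t_-\to0$. If $t_+$ were
near $0$, then $\dot y$ would stay near $c_1$, contrary to $\int dy=0$. So
$t_+\to\pi$. By the bound on $\int|\sin t\,dt|$, the function $t$ goes from $t_-$
to $t_+$ and back exactly once in a period.

The function $U$ has nondegenerate local maxima at points $\tau_0=O(q)$ and
$\tau_1=\pi+O(q)$, and
\[
U(\tau_0)-U(\tau_1)=2pc_1(1+e^{a\pi})q+O(q^2).
\]
As $U'(t_-)<0<U'(t_+)$, the numbers $\eps_0=t_--\tau_0$ and $\eps_1=\tau_1-t_+$
are positive. Moreover $U(\tau_j)-1=O(\eps_j^2)$. Therefore
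\begin{equation}\label{qsmall}
q=O(\eps_0^2+\eps_1^2).
\end{equation}

{\em Step 3: the time spent near the turning points.} For a small fixed $\rho>0$,
let $T_0$ and $T_1$ be the times per period during which $t\leqq\rho$ and
$t\geqq\pi-\rho$. The remaining time is $O(1)$, so $T_0+T_1=r+O(1)$. Changing
$\rho$ changes $T_j$ by $O(1)$, so in computing the limits below we may take
$\rho$ arbitrarily small.

In the two regions $\dot y$ is close to $c_1$ and to $-e^{a\pi}c_1$. Hence
$\int dy=0$ gives $T_1/r\to1/(1+e^{a\pi})$ and $T_0/T_1\to e^{a\pi}$. In region
$j$ the function $x=|t-\tau_j|$ has minimum $\eps_j$, and $\ddot x/x$ is close to
$\kappa^2$. Comparison with the functions $\eps_j\cosh(\kappa's)$, for $\kappa'$
slightly above and below $\kappa$, gives $T_j^{-1}\log(1/\eps_j)\to\kappa/2$.
Thus
\[
\eps_1=e^{-(k+o(1))r},\qquad \eps_0\leqq\eps_1\ \text{ for large }r .
\]
By \eqref{qsmall}, for large $r$,
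\[
t_->\tau_0\geqq-O(\eps_1^2)>-e^{-3kr/2}
\quad\text{and}\quad
t_+\leqq\pi-\eps_1+O(\eps_1^2)<\pi-e^{-3kr/2}.
\]
This contradicts \eqref{meets}.
\end{proof}

By Theorem \ref{finsler} the Conjecture does fail for a left--invariant Finsler
metric on $S_a$. So on a fixed group the Riemannian and Finsler forms of the
Conjecture need not be equivalent.

\begin{thebibliography}{99}

\bibitem{vDvW1928} D. van Dantzig and B. L. van der Waerden, \"Uber metrisch
homogene R\"aume, Abh. Math. Sem. Univ. Hamburg {\bf 6} (1928), 367--376.

\bibitem{DH2002} S. Deng and Z. Hou, The group of isometries of a Finsler space,
Pacific J. Math. {\bf 207} (2002), 149--155.

\bibitem{DW2013} S. Deng and J. A. Wolf, Locally symmetric homogeneous Finsler
spaces, Int. Math. Res. Not. (2013), 4223--4242.

\bibitem{DMW1986} I. Dotti Miatello, R. J. Miatello and J. A. Wolf, Bounded
isometries and homogeneous Riemannian quotient manifolds, Geom. Dedicata
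{\bf 21} (1986), 21--27.

\bibitem{GW1988} C. S. Gordon and E. N. Wilson, Isometry groups of Riemannian
solvmanifolds, Trans. Amer. Math. Soc. {\bf 307} (1988), 245--269.

\bibitem{H1965} G. Hochschild, {\em The Structure of Lie Groups}, Holden--Day,
1965.

\bibitem{M1976} J. Milnor, Curvatures of left invariant metrics on Lie groups,
Advances in Math. {\bf 21} (1976), 293--329.

\bibitem{MZ1955} D. Montgomery and L. Zippin, {\em Topological Transformation
Groups}, Interscience, 1955.

\bibitem{O1969} V. Ozols, Critical points of the displacement function of an
isometry, J. Differential Geom. {\bf 3} (1969), 411--432.

\bibitem{S1977} K. Sekigawa, On some $3$--dimensional curvature homogeneous
spaces, Tensor (N.S.) {\bf 31} (1977), 87--97.

\bibitem{T1964} J. Tits, Automorphismes \`a d\'eplacement born\'e des groupes de
Lie, Topology {\bf 3}, suppl. 1 (1964), 97--107.

\bibitem{W1960} J. A. Wolf, Sur la classification des vari\'et\'es riemanniennes
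homog\`enes \`a courbure constante, C. R. Acad. Sci. Paris {\bf 250} (1960),
3443--3445.

\bibitem{W1962} J. A. Wolf, Locally symmetric homogeneous spaces, Comment. Math.
Helv. {\bf 37} (1962), 65--101.

\bibitem{W1964} J. A. Wolf, Homogeneity and bounded isometries in manifolds of
negative curvature, Illinois J. Math. {\bf 8} (1964), 14--18.

\bibitem{W2017} J. A. Wolf, Bounded isometries and homogeneous quotients,
J. Geom. Anal. {\bf 27} (2017), 56--64; arXiv:1502.04276.

\bibitem{W2021} J. A. Wolf, Local and global homogeneity for three obstinate
spheres, Differential Geom. Appl. {\bf 76} (2021), 101757.

\bibitem{W2023} J. A. Wolf, On the Homogeneity Conjecture, arXiv:2303.16365.

\bibitem{XD2025} M. Xu and S. Deng, A counter example for the Homogeneity
Conjecture, arXiv:2506.09471.

\bibitem{XN2019} M. Xu and Yu. G. Nikonorov, Algebraic properties of bounded
Killing vector fields, arXiv:1904.08710.

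\bibitem{YZ2026} Z. Yan and H. Zhang, Normal homogeneous counterexamples to
Wolf's Homogeneity Conjecture, arXiv:2611.28771.

\end{thebibliography}

\end{document}
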